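\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\frac12}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\title{\bf On unconditional convergence of Chorin's projection method to a suitable weak solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Kuroki and Soga proved that a finite difference version of Chorin's projection method converges, up to a subsequence, to a Leray-Hopf weak solution of the Navier-Stokes equations on a bounded Lipschitz domain of $\R^3$, provided that the mesh size $h$ and the time step $\tau$ satisfy $h^{3-\alpha}\le\tau$. We prove that the same scheme converges with no relation between $h$ and $\tau$, on every bounded domain and for every force in $L^1_tL^2_x$. Each limit satisfies the strong energy inequality and the local energy inequality. Consequently, for regular forces, the discrete gradients converge strongly, locally away from a closed set of one-dimensional parabolic Hausdorff measure zero. The main tool is a localized energy that the projection step cannot increase. We also show that subsequences cannot be avoided: for some force in $L^1_tL^2_x$ the scheme has two different limits.

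\medskip
\noindent{\bf Keywords:} incompressible Navier-Stokes equations; suitable weak solution; local energy inequality; projection method; finite difference scheme

\medskip
\noindent{\bf AMS subject classifications:} 35Q30; 35D30; 65M06; 65M12
\end{abstract}

\section{Introduction}

Our subject is the no-slip problem for the incompressible Navier-Stokes equations,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&v_t=-(v\cdot\nabla)v+\Delta v+f-\nabla p,\quad \nabla\cdot v=0&&\text{in }(0,\infty)\times\Omega,\\
&v(0,\cdot)=v^0\ \text{ in }\Omega,\qquad v=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^3$ is bounded, open and connected. Nothing is assumed about $\partial\Omega$. The data are
\[
v^0\in L^2_\sigma(\Omega),\qquad f\in L^1_{loc}([0,\infty);L^2(\Omega)^3).
\]
Here $L^2_\sigma(\Omega)$ is the $L^2$-closure of the space $C^\infty_{0,\sigma}(\Omega)$ of divergence free test fields. We put $\tilde H^1_{0,\sigma}(\Omega):=\{w\in H^1_0(\Omega)^3\,|\,\nabla\cdot w=0\}$. On a Lipschitz domain this is the $H^1$-closure of $C^\infty_{0,\sigma}(\Omega)$ \cite[Chapter 1]{Temam-book}. Functions on $\Omega$ are extended by $0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^3)$, $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and $L^q_TX$ for $L^q(0,T;X)$.

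By a {\it Leray-Hopf weak solution} we mean a weakly continuous function $v:[0,\infty)\to L^2_\sigma(\Omega)$ that belongs to $L^2_T\tilde H^1_{0,\sigma}(\Omega)$ for every $T$ and has the following two properties. First, with $G:=\Delta v-(v\cdot\nabla)v+f$,
\begin{equation}\label{weak}
(v(t),\phi)=(v^0,\phi)+\int_0^t\langle G,\phi\rangle\,ds\qquad\text{for all }t\ge0,\ \phi\in C^\infty_{0,\sigma}(\Omega).
\end{equation}
Second, the strong energy inequality
\begin{equation}\label{SEI}
\E(s,t):=\|v(s)\|^2-\|v(t)\|^2+2\int_s^t\{(f,v)-\|\nabla v\|^2\}\,dt'\ge0
\end{equation}
holds for $s=0$ and for almost every $s>0$, and for all $t>s$. Such a solution has a pressure $p$ in the sense of distributions \cite[Section V.1.7]{Sohr}. We call $v$ {\it suitable} if it also satisfies the local energy inequality
\begin{equation}\label{LEI}
\E(\varphi):=\iint\big\{|v|^2(\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)+2(f\cdot v-|\nabla v|^2)\varphi\big\}+2\iint p\,v\cdot\nabla\varphi\ \ge0
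\end{equation}
for all non-negative $\varphi\in C^\infty_0((0,\infty)\times\Omega)$. This inequality underlies the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN}. When $p$ is only a distribution, the last integral is defined by mollification (Lemma \ref{flux}). This extension is due to Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM}, who build on \cite{DR} and use the term {\it dissipative}.

The projection method of Chorin \cite{Chorin} and Temam \cite{Temam} first advances the velocity without the divergence constraint, and then projects the result onto divergence free fields. Kuroki and Soga \cite{KS} studied a finite difference version on Lipschitz domains with $f\in L^2_TL^2$. They proved that a subsequence of the intermediate velocities converges strongly to a weak solution if $h^{3-\alpha}\le\tau$ for some $\alpha\in(0,2]$. Maeda and Soga \cite{MS} relaxed the condition to $h^{4-\alpha}\le\tau$ for a central difference variant. Weber \cite{Weber} treated finite elements of degree $k$, where the estimate of the time derivative assumes $h^{k}\le C\sqrt\tau$. Convergence to weak solutions is also known for the incremental projection method, which is a different scheme \cite{GHLM2,EM}. These results do not concern \eqref{LEI}. Suitability of numerical limits was proved by Guermond \cite{Guermond} for finite element Galerkin approximations, continuous in time, and by Berselli, Fagioli and Spirito \cite{BFS} for a fully discrete coupled scheme on the torus. Their proofs rest on estimates of the discrete pressure. We know of no such result for a projection method. Kuroki and Soga raise the question of how their solutions compare with those of \cite{CKN}.

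We keep the scheme of \cite{KS} unchanged and prove the following.
\begin{enumerate}
\item[(A)] {\it Every sequence $(h,\tau)\to0$ has a subsequence along which both the intermediate and the projected velocities converge strongly in $L^2_TL^2$ to a Leray-Hopf weak solution} (Theorems \ref{compact} and \ref{LH}).
\item[(B)] {\it Every such limit is suitable, and $\E(\varphi)$ bounds the local error of the discrete gradients} (Theorem \ref{suitable}). Under the hypotheses of \cite{KS} on $\Omega$ and $f$, the pressure is a function and \eqref{LEI} holds in its classical form. For regular $f$, the gradients converge strongly away from a singular set of one-dimensional parabolic Hausdorff measure zero (Corollary \ref{cor}).
\item[(C)] {\it Statement {\rm(A)} is false without the passage to a subsequence.} On a ball, with $v^0=0$, there are forces for which the scheme has two different limits (Theorem \ref{nonconv}).
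\end{enumerate}

The scaling condition disappears once the test functions are made exactly discrete divergence free by averaging over cell faces, a device familiar from the MAC scheme \cite{GHLM}. For (B) we never estimate the discrete pressure. Instead we replace the weight $\psi^2$ in the local energy $\int\psi^2|u|^2$ by a symmetric operator that differs from $\psi^2$ by a smoothing term and respects the discrete Helmholtz-Hodge decomposition. It is a symmetrized, discrete relative of the localized Biot-Savart law of \cite{CLM}; see also the local pressure projection of Wolf \cite{Wolf}. For (C) we start from the non-unique solutions of Albritton, Bru\'e and Colombo \cite{ABC1,ABC2}. Non-uniqueness alone does not suffice, since a scheme might always select the same solution. We add to the force a gradient field, which the velocity in \eqref{NS} does not feel but the scheme does, and use it to steer the scheme toward either solution.

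The results have two limitations. As in \cite{CKN}, the inequality \eqref{LEI} is an interior statement, and we do not prove it up to the boundary. The example in (C) uses a force in $L^1_TL^2$ and time steps that are very small compared with $h$. It does not decide what happens for $f\in L^2_TL^2$, or under a prescribed scaling.

Sections 2 and 3 describe the projection, the scheme and its $L^2$-estimates. Sections 4 and 5 prove (A), Section 6 proves (B), and Section 7 proves (C). Two elementary facts are proved in the Appendix.

\section{Discrete Helmholtz-Hodge decomposition}

Let $e^1,e^2,e^3$ be the standard basis and $C_h(x):=x+[-\frac h2,\frac h2)^3$. As in \cite{KS}, put
\[
\Omega_h:=\{x\in h\Z^3\,|\,C_{4h}(x)\subset\Omega\},\qquad I_h:=\{x\in\Omega_h\,|\,x\pm he^j\in\Omega_h,\ j=1,2,3\}.
\]
The set $I_h$, written $\Omega_h\setminus\partial\Omega_h$ in \cite{KS}, contains every grid point at distance at least $5h$ from $\R^3\setminus\Omega$. We identify a function $z$ on $h\Z^3$ with the {\it step function} equal to $z(y)$ on $C_h(y)$. (The cells in \cite{KS} are translated by $\frac h2(1,1,1)$, which does not affect any limit.) Let $E_h$ be the orthogonal projection onto step functions, that is, cell averaging. For functions on $\R^3$ define
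\begin{gather*}
S_j^\pm z:=z(\cdot\pm he^j),\qquad D_j^\pm:=\pm\frac{S_j^\pm-1}h,\qquad \mu_j:=\frac{1+S_j^+}2,\\
\nabla_h:=(D_1^+,D_2^+,D_3^+),\qquad \dv_hz:=\sum_jD_j^-z_j,\qquad\Delta_h:=\sum_jD_j^-D_j^+.
\end{gather*}
These operators commute with $E_h$. We have $(D_j^+)^*=-D_j^-$ and
\begin{equation}\label{Leib}
D_j^\pm(ab)=aD_j^\pm b+(D_j^\pm a)S_j^\pm b,\qquad D_j^+(ab)=(D_j^+a)\mu_jb+(\mu_ja)D_j^+b.
\end{equation}
Let $X_h$ be the space of $\R^3$-valued step functions that vanish at the grid points outside $I_h$, and let
\[
V_h:=\{z\in X_h\,|\,\dv_hz=0\text{ on }I_h\}.
\]

\noindent{\bf Definition.} {\it $P_h$ is the orthogonal projection of $L^2(\R^3)^3$ onto $V_h$.}
\medskip

On grid functions this is the operator of \cite[Theorem 2.2]{KS}. Indeed, that theorem writes $u=w+\nabla_h\phi$ on $I_h$ with $w\in V_h$ and $\phi=0$ outside $I_h$, and such a gradient is orthogonal to $V_h$.

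For a step function $z$ put $\hat z(x):=h^{-3}\int_{C_h(x)}z$. The next lemma is proved in Appendix (1). Constants $C$ never depend on $h$ or $\tau$.

\begin{Lemma}\label{step}
A scalar step function $z\in L^2(\R^3)$ satisfies
\begin{gather}
\|\partial_j\hat z\|\le\|D_j^+z\|,\qquad \|\hat z-z\|+\sup_{|y|\le2h}\|z(\cdot+y)-z\|\le Ch\|\nabla_hz\|,\label{transl}\\
\|z\|_6\le C\prod_{j=1}^3\|D_j^+z\|^{1/3}\le C\|\nabla_hz\|,\label{Sob}\\
\|\nabla_hz\|\le Ch^{-1}\|z\|,\qquad\|z\|_r\le h^{3/r-3/q}\|z\|_q\quad(2\le q\le r\le\infty).\label{inv}
\end{gather}
If $z\in X_h$, then $\hat z\in H^1_0(\Omega)^3$.
\end{Lemma}

For a vector field $\phi$, let $(\Sigma_h\phi)_i(x)$ be the mean of $\phi_i$ over the face of $C_h(x)$ centered at $x+\frac h2e^i$. Put $\Pi_h:=E_h\Sigma_h$.

\begin{Lemma}\label{Pi}
\begin{enumerate}
\item[\rm(i)] We have $\|\Pi_h\phi\|_r\le C\|\phi\|_r$, $\|\nabla_h\Pi_h\phi\|\le\|\nabla\phi\|$, $\|\Pi_h\phi-\phi\|\le Ch\|\nabla\phi\|$ and $\|\nabla_h\Pi_h\phi-\nabla\phi\|\le Ch\|\nabla^2\phi\|$. For $\phi\in C_0^\infty$, $\Pi_h\phi\to\phi$ and $\nabla_h\Pi_h\phi\to\nabla\phi$ uniformly.
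\item[\rm(ii)] If $\phi\in H^1$ is divergence free and its support has distance at least $8h$ from $\R^3\setminus\Omega$, then $\Pi_h\phi\in V_h$.
\item[\rm(iii)] $P_hw\to w$ in $L^2$ for every $w\in L^2_\sigma(\Omega)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each component of $\Sigma_h$ is an average of translations by vectors of length at most $h$, and $D_j^+\phi=\int_0^1\partial_j\phi(\cdot+she^j)\,ds$. Together with Poincar\'e's inequality on the cells, this gives (i). By the divergence theorem, $\dv_h\Sigma_h\phi(x)$ is the mean of $\nabla\cdot\phi$ over $C_h(x)$, which gives (ii). For $\phi\in C^\infty_{0,\sigma}(\Omega)$ and small $h$ we get $\|P_hw-w\|\le\|\Pi_h\phi-w\|\to\|\phi-w\|$, which gives (iii).
\end{proof}

\section{Discrete problem and $L^2$-estimate}

Put $\delta=(h,\tau)$ with $\tau\le1$, $t_n:=n\tau$ and $f^{n+1}:=\tau^{-1}\int_{t_n}^{t_{n+1}}E_hf\,dt$. The scheme of \cite{KS} starts from $u^0:=P_hv^0$ and determines $u^{n+\hf}\in X_h$ and $u^{n+1}\in V_h$ by
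\begin{align}
\frac{u^{n+\hf}-u^n}\tau&=-\sum_{j=1}^3\frac{1+S_j^-}2\big(u_j^nD_j^+u^{n+\hf}\big)+\Delta_hu^{n+\hf}+f^{n+1}\quad\text{on }I_h,\label{scheme1}\\
u^{n+1}&=P_hu^{n+\hf}.\label{scheme2}
\end{align}
For $t\in[t_n,t_{n+1})$ let $u_\delta(t):=u^n$ and $v_\delta(t):=u^{n+\hf}$. Define
\[
b_h(u,w,z):=\sum_j(u_jD_j^+w,\mu_jz),\qquad
\langle G_\delta,z\rangle:=(f,z)-(\nabla_hv_\delta,\nabla_hz)-b_h(u_\delta,v_\delta,z).
\]
Then \eqref{scheme1} is equivalent to
\begin{equation}\label{var}
(u^{n+\hf}-u^n,z)=\int_{t_n}^{t_{n+1}}\langle G_\delta,z\rangle\,dt\qquad\text{for all }z\in X_h.
\end{equation}

\begin{Lemma}
Let $u\in V_h$ and $w,z\in X_h$, and let $\zeta$ be a scalar step function. Then
\begin{equation}\label{skew}
b_h(u,w,z)=-b_h(u,z,w),\qquad b_h(u,w,\zeta w)=-\hf\sum_j\int u_j(D_j^+\zeta)\,w\cdot S_j^+w.
\end{equation}
\end{Lemma}
\begin{proof}
We have the pointwise identities
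\begin{align*}
D_j^+w\cdot\mu_jz+D_j^+z\cdot\mu_jw&=D_j^+(w\cdot z),\\
2D_j^+w\cdot\mu_j(\zeta w)&=D_j^+(\zeta|w|^2)-(D_j^+\zeta)\,w\cdot S_j^+w.
\end{align*}
Multiply by $u_j$, sum over $j$ and integrate. The exact differences contribute nothing, because $\dv_hu=0$ wherever $w\ne0$.
\end{proof}

\begin{Thm}
The scheme is uniquely solvable, and
\begin{equation}\label{energy}
\|u^{n+1}\|^2+\|u^{n+\hf}-u^n\|^2+2\int_{t_n}^{t_{n+1}}\|\nabla_hv_\delta\|^2dt\le\|u^n\|^2+2\int_{t_n}^{t_{n+1}}(f,v_\delta)\,dt.
\end{equation}
For each $T$ there is a constant $C_T$, independent of $\delta$, such that
\begin{equation}\label{bound}
\sup_{[0,T]}\big(\|u_\delta\|+\|v_\delta\|\big)+\int_0^T\big(\|\nabla_hv_\delta\|^2+\tau^{-1}\|u_\delta-v_\delta\|^2\big)dt\le C_T.
\end{equation}
\end{Thm}
\begin{proof}
By \eqref{skew}, the form $(w,z)+\tau(\nabla_hw,\nabla_hz)+\tau b_h(u^n,w,z)$ is positive definite on $X_h$. This gives solvability, as in \cite{KS}. Taking $z=u^{n+\hf}$ in \eqref{var} and using $\|u^{n+1}\|\le\|u^{n+\hf}\|$, we obtain \eqref{energy} and also $\|u^{n+\hf}\|\le\|u^n\|+\int_{t_n}^{t_{n+1}}\|f\|\,dt$. The latter bounds the supremum in \eqref{bound}. Summation of \eqref{energy} then bounds the integral.
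\end{proof}

\section{Weak and strong convergence}

\begin{Thm}\label{compact}
Every sequence $\delta\to0$ has a subsequence for which there is a weakly continuous $v:[0,\infty)\to L^2_\sigma(\Omega)$ with the following properties for every $T>0$.
\begin{enumerate}
\item[\rm(i)] $(u_\delta(t),\phi)\to(v(t),\phi)$ uniformly on $[0,T]$, for each $\phi\in L^2_\sigma(\Omega)$.
\item[\rm(ii)] $u_\delta$ and $v_\delta$ converge to $v$ strongly in $L^2_TL^2$ and weakly-$*$ in $L^\infty_TL^2$. Moreover, $u_\delta(s)\to v(s)$ in $L^2$ for $s=0$ and for almost every $s$.
\item[\rm(iii)] $v\in L^2_T\tilde H^1_{0,\sigma}(\Omega)$, $\nabla_hv_\delta\to\nabla v$ weakly in $L^2_TL^2$, and $v_\delta\to v$ strongly in $L^2_TL^4$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\phi\in C^\infty_{0,\sigma}(\Omega)$. For small $h$ we have $\Pi_h\phi\in V_h$, and so $(u^{n+1},\Pi_h\phi)=(u^{n+\hf},\Pi_h\phi)$. Hence \eqref{var} yields
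\begin{equation}\label{sum}
(u_\delta(t),\Pi_h\phi)=(u^0,\Pi_h\phi)+\int_0^{\tau\lfloor t/\tau\rfloor}\langle G_\delta,\Pi_h\phi\rangle\,ds.
\end{equation}
On $[0,T]$ the integrand is bounded by $C_{\phi,T}(\|f\|+\|\nabla_hv_\delta\|)$, which is uniformly integrable by \eqref{bound}. Thus $(u_\delta(\cdot),\phi)$ is, up to a uniformly small error, a bounded equicontinuous family. The Arzel\`a-Ascoli theorem and a diagonal argument over $T$ and a countable dense set of $\phi$ give $v$ and (i).

For strong convergence we argue at each fixed time, in the spirit of \cite{RS}. Put
\[
g_\delta(t):=\|\nabla_hv_\delta(t)\|+\tau^{-1/2}\|u_\delta(t)-v_\delta(t)\|.
\]
We claim that, for each $t$ and $k$,
\begin{equation}\label{claim}
\|u_\delta(t)-v(t)\|\,\mathbf 1_{\{g_\delta(t)\le k\}}\to0.
\end{equation}
Consider any subsequence along which $g_\delta(t)\le k$. By Lemma \ref{step}, $\hat v_\delta(t)$ is bounded in $H^1_0(\Omega)^3$, and its $L^2$-distance from $u_\delta(t)$ is at most $Ck(h+\sqrt\tau)$. By Rellich's theorem, a further subsequence of $u_\delta(t)$ converges strongly to some $w\in H^1_0(\Omega)^3$. For $\zeta\in C_0^\infty(\Omega)$ and small $h$ we have $(u_\delta(t),\nabla_hE_h\zeta)=0$, so $\nabla\cdot w=0$. By Appendix (2), $w\in L^2_\sigma(\Omega)$, and then (i) forces $w=v(t)$. This proves \eqref{claim}.

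By \eqref{bound}, the set of $t\le T$ with $g_\delta(t)>k$ has measure at most $2C_T/k^2$. Dominated convergence therefore gives $\limsup\int_0^T\|u_\delta-v\|^2dt\le Ck^{-2}$ for every $k$. So $u_\delta\to v$ in $L^2_TL^2$. The rest of (ii) follows from \eqref{bound}, Lemma \ref{Pi}(iii) and one more extraction.

Finally, $\hat v_\delta\to v$ in $L^2_TL^2$, and $\hat v_\delta$ is bounded in $L^2_TH^1_0$. Hence $v\in L^2_T\tilde H^1_{0,\sigma}(\Omega)$. Summation by parts against test functions identifies the weak limit of $\nabla_hv_\delta$. By \eqref{Sob}, $v_\delta$ is bounded in $L^2_TL^6$, and interpolation gives convergence in $L^2_TL^4$.
\end{proof}

\section{Convergence to a Leray-Hopf weak solution}

In this section and the next, $\delta$ runs through a subsequence given by Theorem \ref{compact}.

\begin{Thm}\label{LH}
The limit $v$ is a Leray-Hopf weak solution of \eqref{NS}. More precisely, for $s=0$ and for almost every $s$, and for all $t>s$,
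\begin{equation}\label{gdefect}
2\limsup_{\delta\to0}\int_s^t\|\nabla_hv_\delta-\nabla v\|^2dt'\le\E(s,t).
\end{equation}
\end{Thm}
\begin{proof}
In $b_h(u_\delta,v_\delta,\Pi_h\phi)$, the first factor converges strongly in $L^2_TL^2$, $D_j^+v_\delta$ converges weakly in $L^2_TL^2$, and $\mu_j\Pi_h\phi$ converges uniformly. The other terms of \eqref{sum} are linear. So \eqref{sum} tends to \eqref{weak}.

Let $u_\delta(s)\to v(s)$ in $L^2$. Let $J$ be the union of the intervals $[t_n,t_{n+1})$ that meet $[s,t]$. Summation of \eqref{energy} gives
\[
\|u_\delta(t+\tau)\|^2+2\int_s^t\|\nabla_hv_\delta\|^2dt'\le\|u_\delta(s)\|^2+2\int_J(f,v_\delta)\,dt'.
\]
The right side converges to $\|v(s)\|^2+2\int_s^t(f,v)\,dt'$. By Theorem \ref{compact}(i), $\|v(t)\|\le\liminf\|u_\delta(t+\tau)\|$. By weak convergence,
\[
\int_s^t\|\nabla_hv_\delta\|^2dt'=\int_s^t\big(\|\nabla v\|^2+\|\nabla_hv_\delta-\nabla v\|^2\big)dt'+o(1).
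\]
This proves \eqref{gdefect}, and with it \eqref{SEI}.
\end{proof}

If the Leray-Hopf weak solution is unique, the whole family therefore converges as $\delta\to0$. Note also that the proofs used $u^0$ only through the facts $u^0\in V_h$ and $u^0\to v^0$ in $L^2$.

\section{Local energy inequality}

Let $D^\pm:=(D_1^\pm,D_2^\pm,D_3^\pm)$ and $\curl_hw:=D^+\times w$. The adjoint is $\curl_h^*w=D^-\times w$. The operator $L_hw:=(\curl_hw,\dv_hw)$ satisfies
\[
L_h^*L_h=-\Delta_h,\qquad \dv_h\curl_h^*=0.
\]
The resolvent $R_h:=(1-\Delta_h)^{-1}$ is a positive Fourier multiplier on $L^2(\R^3)$ that preserves step functions. Fix $\psi\in C_0^\infty(\Omega)$, put $\psi_h:=E_h\psi$, and define
\[
\Lambda_h:=L_h^*\psi_hR_h\psi_hL_h,\qquad K_h:=\Lambda_h-\psi_h^2.
\]
The quadratic form $(\Lambda_hu,u)$ is our localized energy. For the continuous counterpart, let $Lw:=(\nabla\times w,\nabla\cdot w)$ and $R:=(1-\Delta)^{-1}$. For $\alpha,\chi\in C_0^\infty(\Omega)$ put
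\[
K[\alpha,\chi]:=\tfrac12L^*(\alpha R\chi+\chi R\alpha)L-\alpha\chi,\qquad K:=K[\psi,\psi].
\]

\begin{Lemma}\label{key}
Let $h$ be small.
\begin{enumerate}
\item[\rm(i)] $\Lambda_h$ is symmetric and non-negative, maps $X_h$ into $X_h$, and satisfies
\[
(\Lambda_hP_hw,P_hw)\le(\Lambda_hw,w)\qquad\text{for all }w\in X_h.
\]
\item[\rm(ii)] For $w\in L^2(\R^3)^3$,
\[
\|K_hw\|+\|\nabla_hK_hw\|\le C\|w\|,\qquad\|\nabla_h\nabla_hK_hw\|\le C(\|w\|+\|\nabla_hw\|).
\]
Moreover $K_hw\to Kw$ and $\nabla_hK_hw\to\nabla Kw$ in $L^2$.
\item[\rm(iii)] $K[\alpha,\chi]$ is symmetric and bounded from $L^2$ to $H^1$, with norm at most $C\|\alpha\|_{C^2}\|\chi\|_{C^2}$. If $\nabla\cdot w=0$, then $\nabla\cdot K[\alpha,\chi]w=-w\cdot\nabla(\alpha\chi)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We have $\Lambda_h=\Lambda^c+\Lambda^d$, where
\[
\Lambda^c:=\curl_h^*\psi_hR_h\psi_h\curl_h,\qquad\Lambda^d:=\dv_h^*\psi_hR_h\psi_h\dv_h.
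\]
Both are symmetric and non-negative, and both map $X_h$ into $X_h$ because of the outer factor $\psi_h$. Since $\dv_h\curl_h^*=0$, the operator $\Lambda^c$ maps $X_h$ into $V_h$. Hence
\[
(\Lambda^cw,w)=(\Lambda^cw,P_hw)=(w,\Lambda^cP_hw)=(P_hw,\Lambda^cP_hw).
\]
On the other hand $\psi_h\dv_hP_hw=0$, so $(\Lambda^dP_hw,P_hw)=0\le(\Lambda^dw,w)$.

(ii) Put $Q_h:=\psi_hL_h-L_h\psi_h$. By \eqref{Leib}, its non-zero entries have the form $\pm(D_j^\pm\psi_h)S_j^\pm$. Since $L_h^*R_hL_h=1-R_h$,
\begin{equation}\label{Kform}
K_h=-\psi_hR_h\psi_h+\psi_hL_h^*R_hQ_h+Q_h^*R_hL_h\psi_h+Q_h^*R_hQ_h.
\end{equation}
Each entry of $K_h$ is therefore a finite sum of operators $\pm a_hM_ha_h'$. Here $a_h$ and $a_h'$ are translates of $\psi_h$ or $D_j^\pm\psi_h$, and $M_h$ is $R_h$ or $D_j^\pm R_h$ composed with shifts.

The symbol of $D_j^\pm$ has modulus $d_j=2h^{-1}|\sin(h\xi_j/2)|$, and the symbol of $R_h$ is $(1+\sum_jd_j^2)^{-1}$. So the symbols of $M_h$ and $D_k^+M_h$ are uniformly bounded and converge pointwise to their continuous analogues. By Plancherel's theorem these operators converge strongly. The functions $a_h,a_h'$ and their difference quotients converge uniformly. The identity
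\[
D_k^+(a_hM_ha_h'w)=a_hD_k^+M_h(a_h'w)+(D_k^+a_h)S_k^+M_h(a_h'w)
\]
now gives the first bound and the convergence. For the second bound, apply $D_l^+$ to this identity, commute it with the multipliers, and use \eqref{Leib}.

(iii) The computation \eqref{Kform}, with derivatives in place of differences, gives the bound. If $\nabla\cdot w=0$, then $K[\alpha,\chi]w+\alpha\chi w$ is a curl, which gives the last assertion.
\end{proof}

We next express the pressure term of \eqref{LEI} by the same operators. A subscript $\ep$ denotes convolution in $(t,x)$ with any non-negative mollifiers whose supports shrink to the origin. The existence of the limit below goes back to \cite{CLM}; what we need is the formula.

\begin{Lemma}\label{flux}
Let $\varphi\in C_0^\infty((0,\infty)\times\Omega)$. Write $\varphi=\alpha\chi$ in any way with $\alpha\in C_0^\infty((0,\infty)\times\Omega)$ and $\chi\in C_0^\infty(\Omega)$, and put $K(t):=K[\alpha(t,\cdot),\chi]$. Then
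\begin{equation}\label{fluxf}
2\iint p\,v\cdot\nabla\varphi:=\lim_{\ep\to0}2\iint p_\ep v_\ep\cdot\nabla\varphi=\int\big\{2\langle G,K(t)v\rangle+(K'(t)v,v)\big\}dt.
\end{equation}
In particular $\E$ is a distribution. If $v\in L^4$ near the support of $\varphi$, then $\E(\varphi)=0$.
\end{Lemma}
\begin{proof}
The field $K(t)v_\ep$ is supported in a fixed compact subset of $(0,\infty)\times\Omega$. There $\nabla p_\ep=G_\ep-\partial_tv_\ep$ for small $\ep$. By Lemma \ref{key}(iii),
\[
2\iint p_\ep v_\ep\cdot\nabla\varphi=2\int(\nabla p_\ep,K(t)v_\ep)\,dt=\int\big\{2\langle G_\ep,K(t)v_\ep\rangle+(K'(t)v_\ep,v_\ep)\big\}dt,
\]
where the symmetry of $K(t)$ was used to integrate by parts in $t$. Since $v\in L^2_TL^4$, we have $G\in L^1_TH^{-1}(\R^3)$. On the relevant time interval, $G_\ep\to G$ strongly in $L^1H^{-1}$, $v_\ep\to v$ strongly in $L^2L^2$, and $K(t)v_\ep\to K(t)v$ weakly-$*$ in $L^\infty H^1$. This proves \eqref{fluxf}. A pointwise limit of distributions is a distribution.

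Testing the mollified equation with $\varphi v_\ep$ instead, we get
\[
2\iint p_\ep v_\ep\cdot\nabla\varphi=-\iint|v_\ep|^2\partial_t\varphi-2\int\langle G_\ep,\varphi v_\ep\rangle\,dt.
\]
If $v\in L^4$ locally, then $(v\cdot\nabla)v\in L^{4/3}$ locally. We may then pass to the limit and integrate by parts, and the result is $\E(\varphi)=0$.
\end{proof}

\begin{Thm}\label{suitable}
The limit $v$ is suitable. More precisely, for every non-negative $\varphi\in C_0^\infty((0,\infty)\times\Omega)$,
\begin{equation}\label{ldefect}
2\limsup_{\delta\to0}\iint\varphi\,|\nabla_hv_\delta-\nabla v|^2\le\E(\varphi).
\end{equation}
\end{Thm}
\begin{proof}
We first take $\varphi=\theta(t)\psi(x)^2$ with $0\le\theta\in C_0^\infty(0,T)$. Lemma \ref{key}(i), the non-negativity of $\Lambda_h$ and \eqref{var} give, in turn,
\begin{align*}
(\Lambda_hu^{n+1},u^{n+1})-(\Lambda_hu^n,u^n)&\le(\Lambda_hu^{n+\hf},u^{n+\hf})-(\Lambda_hu^n,u^n)\\
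&\le2(u^{n+\hf}-u^n,\Lambda_hu^{n+\hf})=2\int_{t_n}^{t_{n+1}}\langle G_\delta,\Lambda_hv_\delta\rangle\,dt.
\end{align*}
Multiply by $\theta(t_{n+1})$ and sum over $n$. With $\theta_\tau:=\theta(t_{n+1})$ on $[t_n,t_{n+1})$, we obtain
\begin{equation}\label{dLEI}
-\int\theta'\,(\Lambda_hu_\delta,u_\delta)\,dt\le2\int\theta_\tau\langle G_\delta,\psi_h^2v_\delta\rangle\,dt+2\int\theta_\tau\langle G_\delta,K_hv_\delta\rangle\,dt.
\end{equation}
By Lemma \ref{key}(ii) and Theorem \ref{compact}(ii), the left side tends to
\[
-\iint|v|^2\partial_t\varphi-\int\theta'\,(Kv,v)\,dt.
\]

For the first term on the right, \eqref{Leib} and \eqref{skew} give
\begin{align*}
2\langle G_\delta,\psi_h^2v_\delta\rangle={}&2(f,\psi_h^2v_\delta)-2\int\psi_h^2|\nabla_hv_\delta|^2\\
&+\sum_j\int(D_j^+\psi_h^2)\,\big(u_{\delta j}v_\delta-2D_j^+v_\delta\big)\cdot S_j^+v_\delta.
\end{align*}
By Theorem \ref{compact}(iii), $S_j^+v_\delta\to v$ in $L^2_TL^4$, so $v_\delta\cdot S_j^+v_\delta\to|v|^2$ in $L^1_TL^2$. The latter pairs with the weak-$*$ convergence of $u_\delta$ in $L^\infty_TL^2$. Hence the first term on the right of \eqref{dLEI} equals
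\[
\iint\big\{|v|^2(\Delta\varphi+v\cdot\nabla\varphi)+2(f\cdot v-|\nabla v|^2)\varphi\big\}-2\iint\varphi|\nabla_hv_\delta-\nabla v|^2+o(1).
\]

For the second term, \eqref{skew} gives
\[
\langle G_\delta,K_hv_\delta\rangle=(f,K_hv_\delta)-(\nabla_hv_\delta,\nabla_hK_hv_\delta)+\sum_j(u_{\delta j}D_j^+K_hv_\delta,\mu_jv_\delta).
\]
By Lemma \ref{key}(ii), $K_hv_\delta\to Kv$ weakly-$*$ in $L^\infty_TL^2$, and $\nabla_hK_hv_\delta\to\nabla Kv$ strongly in $L^2_TL^2$. By the same lemma and \eqref{Sob}, $\nabla_hK_hv_\delta$ is bounded in $L^2_TL^6$, so it converges strongly in $L^2_TL^4$. Thus $D_j^+K_hv_\delta\cdot\mu_jv_\delta$ converges strongly in $L^1_TL^2$, and the second term on the right of \eqref{dLEI} tends to $2\int\theta\langle G,Kv\rangle\,dt$.

By \eqref{fluxf} with $\alpha=\theta\psi$ and $\chi=\psi$, the two terms that contain $K$ add up to $2\iint p\,v\cdot\nabla\varphi$. This proves \eqref{ldefect} for $\varphi=\theta\psi^2$.

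Now let $\varphi\ge0$ be arbitrary. Take a further subsequence that attains the upper limit in \eqref{ldefect} and along which $|\nabla_hv_\delta-\nabla v|^2dxdt$ converges weakly-$*$ to a Radon measure $\nu$. The distribution $\E-2\nu$ is non-negative on all functions $\theta\psi^2$. Its convolutions with mollifiers of this product form are therefore non-negative, and hence so is $\E-2\nu$.
\end{proof}

To draw the consequences we quote two results.

\begin{Prop}[\cite{Shen,KW}; see also \cite{Tolksdorf}]\label{Lip}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. For $r$ sufficiently close to $3/2$, the Helmholtz projection is bounded on $L^r$, and the Stokes semigroup extends to an analytic semigroup on $L^r_\sigma(\Omega)$ that has maximal $L^q$-regularity for all $1<q<\infty$.
\end{Prop}

\begin{Prop}[{\cite[Theorem 1]{CLM}}]\label{epsreg}
There is $\ep^*>0$ with the following property. Let $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and a distribution $p$ solve the Navier-Stokes equations on a cylinder, with a divergence free force in $L^2_tH^1_x$, and suppose that $\E\ge0$ there. Then $v$ is bounded near every point $(t_0,x_0)$ at which
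\[
\limsup_{r\to0}\frac1r\iint_{|t-t_0|<r^2,\,|x-x_0|<r}|\nabla v|^2<\ep^*.
\]
\end{Prop}

\begin{Cor}\label{cor}
\begin{enumerate}
\item[\rm(i)] If $p$ is locally integrable, then so is $pv$, and \eqref{LEI} holds with Lebesgue integrals. Such a pressure exists if $\Omega$ is Lipschitz and $f\in L^2_TL^2$ for all $T$.
\item[\rm(ii)] Let $f\in L^2_{loc}((0,\infty);H^1_{loc}(\Omega)^3)$. There is a relatively closed set $\Sigma\subset(0,\infty)\times\Omega$ of one-dimensional parabolic Hausdorff measure zero, outside which $v$ is locally bounded and $\nabla_hv_\delta\to\nabla v$ strongly in $L^2_{loc}$.
\end{enumerate}
\end{Cor}
\begin{proof}
(i) We have $\Delta p=\nabla\cdot f-\sum_{i,j}\partial_i\partial_j(v_iv_j)$, where $f$ and $v_iv_j$ lie in $L^1_TL^2$. The solution of this equation on $\R^3$ lies in $L^1_TL^2_{loc}$. It differs from $p$ by a locally integrable function that is harmonic in $x$. By the mean value property, $p$ is locally in $L^1_tL^2_x$. So $p_\ep\to p$ locally in $L^1_tL^2_x$, while $v_\ep\to v$ weakly-$*$ in $L^\infty_tL^2_x$. This proves the first assertion.

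For the second, take $r\in(\frac65,\frac32)$ as in Proposition \ref{Lip}, and define $q>1$ by $2/q+3/r=4$. Then $F:=f-(v\cdot\nabla)v\in L^q_TL^r$. The Stokes eigenfunctions lie in $L^6$ and span a dense subspace of $L^{r'}_\sigma(\Omega)$. Testing \eqref{weak} with them shows that $v$ is given by Duhamel's formula for the Stokes problem with data $v^0$ and $F$. Maximal regularity gives $\partial_tv\in L^q_{loc}((0,\infty);L^r)$. Thus $\nabla p\in L^q_{loc}((0,\infty);W^{-1,r})$, and $p$ can be chosen in $L^q_{loc}((0,\infty);L^r)$ \cite[Section II.2.2]{Sohr}.

(ii) Let $\Sigma$ be the set of points near which $v$ is unbounded. Locally we may absorb the gradient part of $f$ into $p$ without changing $\E$. So Proposition \ref{epsreg} applies, and the covering argument of \cite{CKN} shows that $\Sigma$ has measure zero in the stated sense. Outside $\Sigma$ we have $\E=0$ by Lemma \ref{flux}, and \eqref{ldefect} gives the convergence.
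\end{proof}

\section{Failure of convergence of the whole family}

In this section $\Omega$ is the unit ball, $v^0=0$, and $h$ is small. We denote by $A$ the Stokes operator and by $\mathbb P$ the projection onto $L^2_\sigma(\Omega)$. We need two more known results.

\begin{Prop}[{\cite[Theorem 1.1 and its proof]{ABC2}}]\label{ABC}
There are $T\in(0,\frac14]$, $\bar U\in C^\infty_{0,\sigma}(\Omega)$ and $w\ne0$ such that $\bar u:=t^{-1/2}\bar U(x/\sqrt t)$ and $\bar u+w$ are Leray-Hopf weak solutions on $(0,T)$ with zero initial data and the same force
\[
\bar f:=\partial_t\bar u-\Delta\bar u+(\bar u\cdot\nabla)\bar u\in L^1_TL^2.
\]
Moreover, $t^{-1}w\in L^6_TL^6$.
\end{Prop}

The last property is a weak form of the bounds in \cite[Sections 2 and 3]{ABC2}. There $w$ is the sum of an inner correction, bounded by $Ct^{a-1/2}$ with $a\ge10$, and an outer correction that decays faster still in $L^r_tL^p_x$ with large $r$ and $p$.

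\begin{Prop}[\cite{deSimon}]\label{MR}
Let $B$ be a non-negative self-adjoint operator on a Hilbert space $H$, and let $1<q<\infty$. The solution of $\dot u+Bu=g$, $u(0)=0$ satisfies $\|\dot u\|_{L^q_TH}+\|Bu\|_{L^q_TH}\le C_q\|g\|_{L^q_TH}$.
\end{Prop}

The constant depends only on $q$, as one sees by taking direct sums of operators.

From now on $v$ is either of the two solutions. We write $v=\bar u+w$, allowing $w=0$, and put $N:=(v\cdot\nabla)w+(w\cdot\nabla)\bar u$. Then $\partial_tw+Aw=-\mathbb PN$. By scaling,
\begin{equation}\label{scal}
\|\nabla^k\bar u\|_r\le Ct^{\frac3{2r}-\frac{k+1}2},\qquad\|\partial_t\bar u\|\le Ct^{-3/4}.
\end{equation}

\begin{Lemma}\label{wreg}
We have $\nabla w\in L^\infty_TL^2$ and $N,\ \partial_tw,\ Aw\in L^6_TL^2$.
\end{Lemma}
\begin{proof}
Put $m:=t^{-1}\|w\|_6\in L^6(0,T)$. By Serrin's criterion \cite[Section V.1.8]{Sohr}, $v$ is a strong solution for $t>0$. The term $N$ is the divergence of a tensor with $L^2$-norm at most $C(1+\|w\|_6)\|w\|_6\le Ct(m+m^2)$. So the energy estimate for $w$ gives $\int_0^t\|\nabla w\|^2\le Ct^2$, and hence $\liminf_{t\to0}\|\nabla w\|=0$.

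By \eqref{scal} and the Gagliardo-Nirenberg inequality $\|\nabla w\|_3^2\le C\|w\|_6\|Aw\|$,
\begin{equation}\label{Nest}
\|N\|\le C\big(t^{-1/4}+\|w\|_6\big)\|w\|_6^{1/2}\|Aw\|^{1/2}+Ct^{-1/2}\|w\|_6.
\end{equation}
Therefore
\[
\frac d{dt}\|\nabla w\|^2+\|Aw\|^2\le\|N\|^2\le\hf\|Aw\|^2+Ct(m^2+m^6).
\]
It follows that $\|\nabla w(t)\|^2\le Ct$ and $Aw\in L^2_TL^2$. Now \eqref{Nest} reads $\|N\|\le C(1+\|Aw\|^{1/2})$. Proposition \ref{MR} with $q=4$, and then with $q=8$, completes the proof.
\end{proof}

For $g\in L^2(\Omega)^3$ let $\St g:=A^{-1}\mathbb Pg$. Define $\St_hg\in V_h$ by $(\nabla_h\St_hg,\nabla_h\phi)=(g,\phi)$ for all $\phi\in V_h$.

\begin{Lemma}\label{Stokes}
We have $\|\St_hg-\St g\|\le Ch\|g\|$ and $\|\St_hg\|_\infty\le C\|g\|$.
\end{Lemma}
\begin{proof}
Let $\|g\|=1$, $U:=\St g$ and $U_h:=\St_hg$. Then $-\Delta U+\nabla P=g$ with $\|U\|_{H^2(\Omega)}+\|P\|_{H^1(\Omega)}\le C$. Also $(g,U)=\|\nabla U\|^2$, and $\|\nabla_hU_h\|\le C$ by \eqref{Sob}. For $\phi\in V_h$,
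\begin{equation}\label{J}
J(\phi):=2(g,\phi)-\|\nabla_h\phi\|^2=(g,U_h)-\|\nabla_h(\phi-U_h)\|^2.
\end{equation}
Take $\phi:=\Pi_h[U(\lambda\,\cdot)]$ with $\lambda:=(1-8h)^{-1}$. By Lemma \ref{Pi}, $\phi\in V_h$, $\|\nabla_h\phi\|\le\|\nabla U\|$ and $\|\phi-U\|\le Ch$. Hence $(g,U_h)\ge J(\phi)\ge(g,U)-Ch$.

For the opposite bound, put $W_i(x):=\int_0^1\hat U_{h,i}(x-she^i)\,ds$. By the definition of $\Omega_h$ and by \eqref{transl},
\[
W\in H^1_0(\Omega)^3,\qquad\|\nabla W\|\le\|\nabla_hU_h\|,\qquad\|W-U_h\|\le Ch.
\]
Moreover $\nabla\cdot W=\widehat{\dv_hU_h}$ vanishes outside a layer $\Gamma$ of width $Ch$ along $\partial\Omega$. Therefore
\begin{align*}
(g,U_h)=J(U_h)&\le2(g,W)-\|\nabla W\|^2+Ch\\
&=(g,U)-\|\nabla(W-U)\|^2-2\int_\Gamma P\,\nabla\cdot(W-U)+Ch\\
&\le(g,U)+3\|P\|_{L^2(\Gamma)}^2+Ch\le(g,U)+Ch.
\end{align*}
The last step uses the trace inequality on concentric spheres. Thus $|(g,(\St_h-\St)g)|\le Ch$. Since $\St_h-\St$ is symmetric, the first estimate follows. By \eqref{J} we also have $\|\nabla_h(\phi-U_h)\|^2\le Ch$. So \eqref{inv} and \eqref{Sob} give
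\[
\|U_h\|_\infty\le\|\phi\|_\infty+h^{-1/2}\|\phi-U_h\|_6\le C.\qedhere
\]
\end{proof}

We now construct a discrete trajectory that follows $v$ with a first order residual.

\begin{Lemma}\label{ref}
There is an absolutely continuous $Y:[0,T]\to V_h$ with $Y(0)=0$, $\|Y\|_3\le C$, and $Y(t)\to v(t)$ in $L^2$ for each $t$ as $h\to0$, whose residual
\[
r(\phi):=(\bar f,\phi)-(\dot Y,\phi)-(\nabla_hY,\nabla_h\phi)-b_h(Y,Y,\phi)
\]
satisfies $|r(\phi)|\le h\rho(t)\|\nabla_h\phi\|$ for all $\phi\in V_h$. Here $\rho=Ct^{-3/4}+\gamma_h(t)$ with $\|\gamma_h\|_{L^2(0,T)}\le C$.
\end{Lemma}
\begin{proof}
Let $A_h$ be the inverse of $\St_h|_{V_h}$. Solve $\dot w_h+A_hw_h=-P_hN$, $w_h(0)=0$, and put $Y:=\Pi_h\bar u+w_h$. Testing with $\dot w_h$ gives $\|\nabla_hw_h\|\le C$, so $\|Y\|_3\le C$. By Proposition \ref{MR}, $\dot w_h$ and $A_hw_h$ are bounded in $L^6_TL^2$. By Lemma \ref{Stokes}, $w_h$ is then bounded in $L^6_TL^\infty$.

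We estimate $w_h-w$ by a standard argument for parabolic problems \cite{Thomee}. Put $g:=-\partial_tw-N$, so that $w=\St g$, and put $d:=w_h-P_hw$. Since $w_h=\St_h(-\dot w_h-N)$, we have
\[
\St_h\dot d+d=P_h(\St_h-\St)g.
\]
Proposition \ref{MR}, applied to $\St_hd$, and Lemma \ref{Stokes} give $\|d\|_{L^6_TL^2}\le Ch$. Also $\|w-P_hw\|\le\|w-\St_hg\|\le Ch\|g\|$. Hence
\[
\beta(t):=\|w\|_\infty+\|w_h\|_\infty+h^{-1}\|w_h-w\|\quad\text{is bounded in }L^6(0,T).
\]
As $\partial_t(w_h-w)$ is bounded in $L^2_TL^2$, it follows that $w_h\to w$ in $C([0,T];L^2)$. So $Y(t)\to v(t)$.

By the definitions of $\bar f$ and $w_h$,
\begin{align*}
r(\phi)={}&(\partial_t\bar u,\phi-\Sigma_h^*\phi)-\big\{(\Delta\bar u,\phi)+(\nabla_h\Pi_h\bar u,\nabla_h\phi)\big\}\\
&+\sum_j\big\{(\partial_j(v_jv),\phi)+(Y_j\mu_jY,D_j^+\phi)\big\}.
\end{align*}
For $F\in H^1$ we have $(F,D_j^+\phi)=-\int_0^1(\partial_jF,\phi(\cdot+she^j))\,ds$. So \eqref{transl} gives
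\begin{equation}\label{ibp}
|(\partial_jF,\phi)+(F,D_j^+\phi)|\le Ch\|\partial_jF\|\,\|\nabla_h\phi\|.
\end{equation}
The first two terms of $r(\phi)$ are at most $Cht^{-3/4}\|\nabla_h\phi\|$, by \eqref{transl}, \eqref{scal}, Lemma \ref{Pi}(i) and \eqref{ibp} with $F=\partial_j\bar u$. By \eqref{ibp} with $F=v_jv$, the last term is at most $\|\nabla_h\phi\|$ times
\[
C\big(\|v\|_\infty+\|Y\|_\infty\big)\big(h\|\nabla v\|+\|Y-v\|\big)\le Ch(t^{-1/2}+\beta)(t^{-1/4}+\beta)\le Ch(t^{-3/4}+\beta^3).
\]
We take $\gamma_h:=C\beta^3$.
\end{proof}

Let $\mathcal G:=L^1_T\big(L^2_\sigma(\Omega)^\perp\big)$ be the Banach space of gradient forces. Adding an element of $\mathcal G$ to the force does not change the set of Leray-Hopf weak solutions. The next lemma shows that a gradient force can nevertheless hold the discrete solution near $v$. We use a feedback term of the kind employed in data assimilation \cite{AOT}, chosen so that it is the cell average of a gradient.

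\begin{Lemma}\label{steer}
There is $g_h\in\mathcal G$ with $\|g_h\|_{L^{6/5}_TL^2}\le C$ such that the solution $Z:[0,T]\to V_h$ of
\begin{equation}\label{ODE}
(\dot Z,\phi)+(\nabla_hZ,\nabla_h\phi)+b_h(Z,Z,\phi)=(\bar f+g_h,\phi)\quad(\phi\in V_h),\qquad Z(0)=0,
\end{equation}
satisfies $Z(t)\to v(t)$ in $L^2$ for each $t$ as $h\to0$.
\end{Lemma}
\begin{proof}
For $\kappa\ge1$ put
\[
a_\kappa(\eta,\phi):=(\nabla_h\eta,\nabla_h\phi)+\kappa\sum_i(D_i^+\eta_i,D_i^+\phi_i),\qquad|\eta|_\kappa^2:=a_\kappa(\eta,\eta).
\]
Until $\kappa$ is fixed, constants do not depend on it. The product form of \eqref{Sob}, applied to each component, gives
\begin{equation}\label{gain}
\|\eta\|_6\le C\kappa^{-1/6}|\eta|_\kappa.
\end{equation}
Define $Z$ by \eqref{ODE} with $(g_h,\phi)$ replaced by $-\kappa\sum_i(D_i^+\eta_i,D_i^+\phi_i)$, where $\eta:=Z-Y$. Then $\eta(0)=0$ and
\begin{equation}\label{err}
(\dot\eta,\phi)+a_\kappa(\eta,\phi)=r(\phi)-b_h(Z,\eta,\phi)-b_h(\eta,Y,\phi).
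\end{equation}
By \eqref{skew} and \eqref{gain},
\begin{equation}\label{nonlin}
\begin{aligned}
|b_h(\eta,Y,\phi)|&\le C\kappa^{-1/6}|\eta|_\kappa\|\nabla_h\phi\|,\\
|b_h(Z,\eta,\phi)|&\le C\kappa^{-1/6}\|Z\|_3|\eta|_\kappa\|\nabla_h\phi\|.
\end{aligned}
\end{equation}

Take $\phi=\eta$ in \eqref{err}. Since $b_h(Z,\eta,\eta)=0$, for large $\kappa$ we get
\[
\frac d{dt}\|\eta\|^2+|\eta|_\kappa^2\le2h\rho\|\nabla_h\eta\|.
\]
On $(0,h^2)$ we combine this with \eqref{inv} to get $\frac d{dt}\|\eta\|\le C\rho$. On $(h^2,T)$ we use $\frac d{dt}\|\eta\|^2\le h^2\rho^2$. Together these give $\|\eta\|\le Ch^{1/2}$. Hence $Z$ exists on $[0,T]$ and $Z(t)\to v(t)$. By \eqref{inv} we also get $\|\eta\|_3\le C$, and so $\|Z\|_3\le C$.

The operator defined by $a_\kappa$ is self-adjoint on $V_h$ equipped with the norm dual to $|\cdot|_\kappa$. Apply Proposition \ref{MR} in that space to \eqref{err}, with $q=6/5$. Since $\rho$ is bounded in $L^{6/5}(0,T)$, \eqref{nonlin} yields
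\[
\big\||\eta|_\kappa\big\|_{L^{6/5}(0,T)}\le Ch+C\kappa^{-1/6}\big\||\eta|_\kappa\big\|_{L^{6/5}(0,T)}.
\]
We now fix $\kappa$ so large that the last term is absorbed. Then $\sigma_i:=\kappa D_i^+\eta_i$ satisfies $\|\sigma_i\|_{L^{6/5}_TL^2}\le Ch$.

It remains to realize the feedback by a gradient. Let $\zeta$ be a smooth radial function, supported in $\{|x|<\frac14\}$, whose integral over a plane through the origin is $1$. Put
\[
\pi(t,x):=\sum_{i=1}^3\sum_{y\in h\Z^3}\sigma_i(t,y)\,\zeta\Big(\frac{x-y}h-\frac{e^i}2\Big),\qquad g_h:=\nabla\pi.
\]
The bumps have disjoint supports, the non-zero ones lie in $\Omega$, and each meets exactly one cell face. So $\|g_h\|\le Ch^{-1}\sum_i\|\sigma_i\|$, which gives the bound on $g_h$. The mean of $\pi$ over the face centered at $y+\frac h2e^i$ is $\sigma_i(y)$. Hence $E_h\partial_i\pi=D_i^-\sigma_i$, that is, $(g_h,\phi)=-\sum_i(\sigma_i,D_i^+\phi_i)$ for $\phi\in V_h$. Thus $Z$ solves \eqref{ODE}.
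\end{proof}

\begin{Thm}\label{nonconv}
There is a dense $G_\delta$ set of $g\in\mathcal G$ with the following property. For the data $v^0=0$ and $f=\bar f+g$ (extended by $0$ for $t>T$), each of the two solutions in Proposition \ref{ABC} is the $L^2_TL^2$-limit of $u_\delta$ and $v_\delta$ along some sequence $\delta\to0$. In particular, the scheme does not converge as $\delta\to0$.
\end{Thm}
\begin{proof}
Let $v$ be one of the two solutions and let $\ep>0$. Let $\mathcal O(v,\ep)$ be the set of $g\in\mathcal G$ for which some $\delta\in(0,\ep)^2$ gives $\|u_\delta-v\|_{L^2_TL^2}<\ep$ with the force $\bar f+g$. For fixed $\delta$, $u_\delta$ depends continuously on the force in $L^1_TL^2$. So $\mathcal O(v,\ep)$ is open. By Baire's theorem and \eqref{bound}, it suffices to show that it is dense.

Let $g_0\in\mathcal G$ vanish on some interval $(0,s)$; such elements are dense. For $t_*\in(0,s)$ put $g:=g_0+\mathbf 1_{(0,t_*)}g_h$. By Lemma \ref{steer} and H\"older's inequality,
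\[
\|g-g_0\|_{L^1_TL^2}\le Ct_*^{1/6}\qquad\text{uniformly in }h.
\]

Fix $h$ for the moment. All norms on $X_h$ are equivalent, so \eqref{var} gives $\|u^{n+\hf}-u^n\|\le C(h)\tau+\int_{t_n}^{t_{n+1}}\|f\|\,dt$, which tends to $0$ uniformly as $\tau\to0$. Summing \eqref{var} with $z\in V_h$, we see that on $[0,t_*]$ the function $u_\delta$ satisfies the integrated form of \eqref{ODE} up to a uniformly small error. By Gronwall's lemma, $u_\delta\to Z$ uniformly on $[0,t_*]$ as $\tau\to0$. We choose $\tau=\tau(h)\le h$ such that $t_*/\tau$ is an integer and $\|u_\delta(t_*)-Z(t_*)\|\le h$.

Now let $h\to0$. Then $u_\delta(t_*)\to v(t_*)$ in $L^2$, and after the time $t_*$ the force $\bar f+g_0$ does not depend on $h$. Apply Theorems \ref{compact} and \ref{LH} with initial time $t_*$. Every limit point of $u_\delta$ on $(t_*,T)$ is a Leray-Hopf weak solution that starts from $v(t_*)$. Since $v\in L^\infty(t_*,T;L^6)$, Serrin's uniqueness theorem \cite[Section V.1.5]{Sohr} shows that it equals $v$. On $(0,t_*)$ we have $\|u_\delta\|+\|v\|\le C$. Therefore
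\[
\limsup_{h\to0}\|u_\delta-v\|_{L^2_TL^2}\le Ct_*^{1/2}.
\]
Taking first $t_*$ and then $h$ small, we find elements of $\mathcal O(v,\ep)$ arbitrarily close to $g_0$.
\end{proof}

\section*{Appendix}

\noindent{\bf(1) Proof of Lemma \ref{step}.} The derivative $\partial_j\hat z$ is an average of translates of $D_j^+z$. For $0\le s\le h$, a direct computation gives $\|z(\cdot+se^j)-z\|^2=sh\|D_j^+z\|^2$. These two facts imply \eqref{transl}.

On each cube $y+[0,h]^3$ with $y\in h\Z^3$, the function $\hat z$ is the trilinear interpolant of the values of $z$ at the vertices. Equivalence of norms on trilinear functions gives $\|z\|_6\le C\|\hat z\|_6$. Rescaling each variable separately in Sobolev's inequality gives its well-known product form $\|\hat z\|_6\le C\prod_j\|\partial_j\hat z\|^{1/3}$. This proves \eqref{Sob}.

The inequalities \eqref{inv} follow from the definition of $D_j^+$ and the inclusion $\ell^q\subset\ell^r$. If $z\in X_h$, then $\hat z$ is Lipschitz continuous with compact support in $\Omega$, by the definition of $\Omega_h$.\qed

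\medskip
\noindent{\bf(2)} {\it For every bounded domain, $\tilde H^1_{0,\sigma}(\Omega)\subset L^2_\sigma(\Omega)$.}

\begin{proof}
The orthogonal complement of $L^2_\sigma(\Omega)$ consists of the gradients $\nabla q\in L^2(\Omega)^3$ with $q\in L^2_{loc}(\Omega)$ \cite[Section II.2.5]{Sohr}. The truncations $q_k:=\max\{-k,\min\{q,k\}\}$ belong to $H^1(\Omega)$, and $\nabla q_k\to\nabla q$ in $L^2$. For $w\in\tilde H^1_{0,\sigma}(\Omega)$ we have $(w,\nabla q_k)=-(\nabla\cdot w,q_k)=0$. Hence $(w,\nabla q)=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABC1} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. 196 (2022).
\bibitem{ABC2} D. Albritton, E. Bru\'e and M. Colombo, Gluing non-unique Navier-Stokes solutions, Ann. PDE 9 (2023); arXiv:2209.03530.
\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, Continuous data assimilation using general interpolant observables, J. Nonlinear Sci. 24 (2014).
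\bibitem{BFS} L. C. Berselli, S. Fagioli and S. Spirito, Suitable weak solutions of the Navier-Stokes equations constructed by a space-time numerical discretization, J. Math. Pures Appl. 125 (2019).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982).
\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, The role of the pressure in the partial regularity theory for weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1602.06137.
\bibitem{Chorin} A. J. Chorin, On the convergence of discrete approximations to the Navier-Stokes equations, Math. Comp. 23 (1969).
\bibitem{deSimon} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964).
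\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations, Nonlinearity 13 (2000).
\bibitem{EM} R. Eymard and D. Maltese, Convergence of the incremental projection method using conforming approximations, arXiv:2302.06240.
\bibitem{GHLM} T. Gallou\"et, R. Herbin, J.-C. Latch\'e and K. Mallem, Convergence of the MAC scheme for the incompressible Navier-Stokes equations, arXiv:1701.04553.
\bibitem{GHLM2} T. Gallou\"et, R. Herbin, J.-C. Latch\'e and D. Maltese, Convergence of the fully discrete incremental projection scheme for incompressible flows, arXiv:2207.09695.
\bibitem{Guermond} J.-L. Guermond, Faedo-Galerkin weak solutions of the Navier-Stokes equations with Dirichlet boundary conditions are suitable, J. Math. Pures Appl. 88 (2007).
\bibitem{KW} P. C. Kunstmann and L. Weis, New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains, J. Evol. Equ. 17 (2017).
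\bibitem{KS} H. Kuroki and K. Soga, On convergence of Chorin's projection method to a Leray-Hopf weak solution, Numer. Math. 146 (2020); arXiv:1809.04383.
\bibitem{MS} M. Maeda and K. Soga, More on convergence of Chorin's projection method for incompressible Navier-Stokes equations, J. Math. Fluid Mech. 24 (2022); arXiv:2009.05229.
\bibitem{RS} R. Rossi and G. Savar\'e, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003).
\bibitem{Shen} Z. Shen, Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains, Arch. Ration. Mech. Anal. 205 (2012).
\bibitem{Sohr} H. Sohr, The Navier-Stokes Equations. An Elementary Functional Analytic Approach, Birkh\"auser, 2001.
\bibitem{Temam} R. Temam, Sur l'approximation de la solution des \'equations de Navier-Stokes par la m\'ethode des pas fractionnaires (II), Arch. Rational Mech. Anal. 33 (1969).
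\bibitem{Temam-book} R. Temam, Navier-Stokes Equations. Theory and Numerical Analysis, North-Holland, 1979.
\bibitem{Thomee} V. Thom\'ee, Galerkin Finite Element Methods for Parabolic Problems, 2nd ed., Springer, 2006.
\bibitem{Tolksdorf} P. Tolksdorf, On the $L^p$-theory of the Navier-Stokes equations on three-dimensional bounded Lipschitz domains, Math. Ann. 371 (2018).
\bibitem{Weber} F. Weber, A convergence proof for a finite element discretization of Chorin's projection method of the incompressible Navier-Stokes equations, arXiv:2508.13416.
\bibitem{Wolf} J. Wolf, On the local pressure of the Navier-Stokes equations and related systems, arXiv:1611.01482.
\end{thebibliography}
\end{document}
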